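\documentstyle[pre,aps]{revtex}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\title{Reconstruction of ion distribution from the current in high--resistance
materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

The current through a biased sample containing implanted mobile ions is
considered in the nonlinear drift--diffusion model. It is proved that one
record of this current, on an arbitrarily short time interval, determines the
{\it whole initial distribution} of ions. The charge may be arbitrarily large,
and no shape is assumed. The result holds at every voltage for absorbing
contacts, and outside an explicit discrete set of voltages for Neumann contacts.
Logarithmic stability is established, and it is shown that the logarithm cannot
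be removed. Without diffusion, one record gives an explicit inversion formula
when the bias is strong, while it is insufficient when the initial current is
negative. Two records at different voltages are always sufficient.

\end{abstract}

\section{Introduction}

Ion implantation leaves a strongly nonuniform layer of charge inside a
semiconductor or an insulator, and the depth profile of this layer governs the
electric properties of the sample. Space-charge profiles in dielectrics are
usually measured with an additional probe, such as a pressure pulse [1]. If the
ions are mobile, one may instead apply a constant voltage and record the current.

This method was proposed by Yukalov and Yukalova [2], following their work on
the transient negative current [3,4]. For a narrow layer of known charge they
expressed the mean projected range through the initial current. For a Gaussian
layer they suggested finding the width from the moment when the current changes
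sign. Thus one or two parameters of a prescribed shape are sought, and it is
left open whether the current determines anything more.

Related inverse problems use other data. Immobile doping in a one-dimensional
device has been identified, under special assumptions, from transient current
and capacitance together [5]. Initial states of nonlinear parabolic equations
have been recovered from lateral Cauchy data [6], and from small time averages
known at every point of space [7]. For linear parabolic equations, observation
by a single sensor is classical [8,9]. The current, however, is one scalar
function, and both it and the transport equation are nonlinear and nonlocal in
the density. We know of no earlier uniqueness theorem for such data.

In the present paper we prove that the current determines the entire
distribution, in the model of Ref. [2] with diffusion and relaxation retained.
We also estimate the reconstruction error from above and below, and settle the
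diffusionless case. The idea is to wait until the space charge has become weak,
so that a linear estimate of the type of Ref. [9] applies. The difference of two
solutions is still detectable at that time, which follows from the Dirichlet
quotient method known in backward uniqueness [10] and in the long-time theory of
the Navier--Stokes equations [11].

\section{Reconstruction of Ion Distribution}

Consider a plane sample of thickness $L$ under a voltage $V_0>0$, containing
positive ions of mobility $\mu$. We use the units of Ref. [2]: $L$ for length,
$L^2/\mu V_0$ for time, $V_0/L$ for the field, and $\mu V_0$ for the diffusion
coefficient. For $0<x<1$, the charge density and the field obey
\be
\label{model}
\rho_t+(\rho E)_x-D\rho_{xx}+\frac{\rho}{\tau}=0\;,\qquad
E_x=4\pi\rho\;,\qquad \int_0^1E\,dx=1\;,
\ee
with a relaxation time $0<\tau\leq\infty$. The current through the sample is
\be
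\label{cur}
J(t)=\int_0^1\rho E\,dx+D\,[\rho(0,t)-\rho(1,t)]\;.
\ee
At both surfaces we impose either the Neumann condition $\rho_x=0$, as in
Refs. [2,4], or the absorbing condition $\rho=0$. The parameters $D$ and $\tau$
are known. The initial distribution $\rho_0$, including its total charge $Q$, is
unknown.

Let $\cW=H^1(0,1)$ for Neumann contacts and $\cW=H^1_0(0,1)$ for absorbing ones.
For $M>0$, let $\cP_M$ consist of the nonnegative $\rho_0\in\cW$ with
$\|\rho_0\|_{H^1}\leq M$. For Neumann contacts only, we require
\be
\label{nonres}
D\neq\frac{\sqrt3}{2\pi n}\qquad(n=1,2,\ldots)\;.
\ee
Positive constants $c$ and $C$ may depend on $D$, $\tau$ and $M$, and may change
from line to line. Our first aim is the following statement.

\vskip 2mm

{\bf Theorem 1.} {\it Let $D>0$, with condition (\ref{nonres}) in the Neumann
case. Let $J$ and $\tilde J$ be the currents produced by
$\rho_0,\tilde\rho_0\in\cP_M$, where $M$ is arbitrary.

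(a) If $J=\tilde J$ on a set of times having an accumulation point in
$(0,\infty)$, then $\rho_0=\tilde\rho_0$.

In the remaining parts, let $\tau<\infty$ or let the contacts be absorbing. Put
$d=\|\rho_0-\tilde\rho_0\|_{L^2}$.

(b) If $d>0$ and $k=\|\rho_0-\tilde\rho_0\|_{H^1}/d$, then
\be
\label{main}
\sup_{0\leq t\leq Ck}|J(t)-\tilde J(t)|\;\geq\;e^{-Ck^3}\,d\;.
\ee
For Neumann contacts, condition (\ref{nonres}) is necessary for this inequality.

(c) For each interval $0<t_1\leq t\leq t_2$, $t_1<t_2$, there are $C,\beta>0$,
depending also on the interval, such that $|J-\tilde J|\leq\delta\leq1/2$ on it
implies $d\leq C|\ln\delta|^{-\beta}$.

(d) Let $\omega(\delta)$ be the supremum of $d$ over all pairs in $\cP_M$ with
$\sup_{t\geq0}|J-\tilde J|\leq\delta$. For small $\delta$,
\be
\label{modulus}
c\,|\ln\delta|^{-2}\leq\omega(\delta)\leq C\,|\ln\delta|^{-1/3}\;.
\ee}

\vskip 2mm

It is convenient to write $\sigma=4\pi\rho$, $I=4\pi J$, $\gamma=1/\tau$. Then
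$E=1+K\sigma$, where
$$
(Kv)(x)=\int_0^xv(x')\,dx'-\int_0^1(1-x')v(x')\,dx'\;,
$$
and Eqs. (\ref{model}) and (\ref{cur}) become
\be
\label{abs}
\dot\sigma+\cL\sigma=F(\sigma,\sigma)\;,\qquad
I=\ell(\sigma)+\int_0^1\sigma K\sigma\,dx\;,
\ee
with
$$
\cL v=-Dv''+v'+\gamma v\;,\qquad F(u,v)=-u'Kv-uv\;,\qquad
\ell(v)=\int_0^1v\,dx+D[v(0)-v(1)]\;.
$$
The operator $\cL$ is self-adjoint and nonnegative in
$\cH=L^2((0,1),e^{-x/D}dx)$, whose norm we denote by $\|\cdot\|$. It is strictly
positive exactly in the cases covered by parts (b)--(d). Put $B=\cL+1$ and
$\|v\|_*=\|B^{1/2}v\|$. This norm is equivalent to the $H^1$ norm on $\cW$, and
\be
\label{bil}
\|v\|\leq\|v\|_*\;,\qquad |\ell(v)|+\|v\|_\infty\leq C\|v\|_*\;,\qquad
\|F(u,v)\|\leq C\|u\|_*\|v\|_\infty\;.
\ee

{\it Step 1. Existence, decay and analyticity.} For $|\arg z|<\pi/4$, the
spectral theorem shows that $e^{-z\cL}$ has norm at most $1$ in $\cW$, and at most
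$C(1+|z|^{-1/2})$ from $\cH$ to $\cW$. By the contraction principle, the equation
\be
\label{duh}
\sigma(z)=e^{-z\cL}\sigma(0)+
\int_0^ze^{-(z-z')\cL}F(\sigma(z'),\sigma(z'))\,dz'
\ee
has a bounded holomorphic $\cW$-valued solution in the sector
$S_R=\{|\arg z|<\pi/4,\ 0<|z|<R\}$. Here $R$ depends only on a bound for
$\|\sigma(0)\|_*$. If $\cL>0$, the second operator bound gains a factor
$e^{-c|z|}$, so that $R=\infty$ for small data. On the real axis this is the
unique solution continuous in $\cW$. It depends continuously on the data and is
classical for $t>0$ (see, e.g., [12]).

The maximum principle, applied to
$\sigma_t+E\sigma_x-D\sigma_{xx}=-\sigma^2-\gamma\sigma$, gives
\be
\label{max}
0\leq\sigma\leq\frac{\|\sigma(0)\|_\infty}{1+t\|\sigma(0)\|_\infty}
\leq\frac{C}{1+t}\;.
\ee
Multiplying Eq. (\ref{abs}) by $B\sigma$ and using (\ref{bil}), we get
$$
\frac12\frac{d}{dt}\|\sigma\|_*^2+\|B\sigma\|^2\leq C\|\sigma\|_*\|B\sigma\|\;.
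$$
Since $\|\sigma\|_*^2\leq\|\sigma\|\,\|B\sigma\|$, Young's inequality yields
\be
\label{en}
\frac{d}{dt}\|\sigma\|_*^2+\|\sigma\|_*^2\leq C\|\sigma\|^2\;.
\ee
Hence the solution is global, $I(t)$ is analytic for $t>0$, and
$\|\sigma\|_*\leq C/(1+t)$. If $\cL>0$, multiplication by $\sigma$ also gives
$$
\frac{d}{dt}\|\sigma\|^2\leq-\left(c-\frac{C}{1+t}\right)\|\sigma\|_*^2\;,
$$
so $\|\sigma\|$ decays exponentially, and so does $\|\sigma\|_*$ by (\ref{en}).
Thus, uniformly on $\cP_M$,
\be
\label{decay}
\|\sigma(t)\|_*\leq Cr(t)\;,
\ee
where $r(t)=e^{-ct}$ if $\cL>0$, and $r(t)=1/(1+t)$ otherwise.

When $\cL>0$, the solution therefore extends to $t+S_R$ for all $t\geq0$, with a
fixed $R$, and to $T_0+S_\infty$ for a fixed large $T_0$. These sets cover a
sector $|\arg z|<\theta$ with $\theta>0$. Consequently
\be
\label{strip}
I(e^\zeta)\ \mbox{is holomorphic and}\ |I(e^\zeta)|\leq C
\quad\mbox{for}\ |{\rm Im}\,\zeta|<\theta\;.
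\ee

{\it Step 2. Every linear mode carries a current.} We show that, for $k\geq1$,
\be
\label{lin}
\|v\|_*\leq k\|v\|\quad\Longrightarrow\quad
\|\ell(e^{-sB}v)\|_{L^2(0,\infty)}\geq e^{-Ck}\|v\|\;.
\ee
For $n\geq1$ put
$$
\psi_n=e^{x/2D}\sin\pi nx\;,\qquad \nu_n=\frac1{4D}+D\pi^2n^2\;.
$$
Then $-D\psi_n''+\psi_n'=\nu_n\psi_n$ and $\|\psi_n\|^2=1/2$. Integration gives
$$
\chi_n\equiv\int_0^1\psi_n\,dx=
\frac{D\pi n}{\nu_n}\left[1-(-1)^ne^{1/2D}\right]\;,\qquad
|\chi_n|\geq\frac cn\;.
$$
For absorbing contacts the eigenfunctions of $\cL$ are $\psi_n$, with eigenvalues
$\gamma+\nu_n$, and $\ell(\psi_n)=\chi_n$. For Neumann contacts they are
$\phi_0=1$, with eigenvalue $\gamma$ and $\ell(\phi_0)=1$, and
$\phi_n=(\psi_n-D\psi_n')/\nu_n$, with eigenvalues $\gamma+\nu_n$. As
$\phi_n'=\psi_n$, we find
\be
\label{vis}
\|\phi_n\|^2=\frac{D}{2\nu_n}\;,\qquad
\ell(\phi_n)=\chi_n\left(\frac1{\nu_n}-D\right)\;.
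\ee
The last factor vanishes precisely when $D=\sqrt3/(2\pi n)$. So, under our
assumptions, the normalized eigenfunctions $e_n$ satisfy
$|\ell(e_n)|\geq c/(n+1)$ for both kinds of contacts.

Let $\alpha_n$ be the eigenvalues of $B$, and $v=\sum v_ne_n$. The series
$$
f(s)\equiv\ell(e^{-sB}v)=\sum_nv_n\,\ell(e_n)\,e^{-\alpha_ns}
$$
converges in $L^2(0,\infty)$, because
$\int_0^\infty\|e^{-sB}v\|_*^2ds=\|v\|^2/2$. By the classical Cauchy determinant
formula (see [9]), the distance in $L^2(0,\infty)$ from $e^{-\alpha_ns}$ to the
span of the other exponentials is
\be
\label{muntz}
d_n=\frac1{\sqrt{2\alpha_n}}\prod_{j\neq n}
\frac{|\alpha_j-\alpha_n|}{\alpha_j+\alpha_n}\;.
\ee
It is positive, since the $\alpha_j$ are distinct and $\sum1/\alpha_j<\infty$.
For $j\geq1$ write $\alpha_j=D\pi^2(j^2+\eta)$, and put $\xi^2=n^2+2\eta$. For
$n\geq1$, the product formulas for $\sin$ and $\sinh$ give
$$
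\prod_{j\geq1,\,j\neq n}\frac{|1-n^2/j^2|}{1+\xi^2/j^2}\geq
\frac12\,\frac{\pi\xi}{\sinh\pi\xi}\geq\frac12\,e^{-\pi\xi}\;.
$$
The additional Neumann factor, $j=0$, is bounded below uniformly in $n$. Hence
$$
|v_n|\leq\frac{\|f\|_{L^2}}{d_n|\ell(e_n)|}\leq e^{C(n+1)}\|f\|_{L^2}\;.
$$
If $\|v\|_*\leq k\|v\|$, the modes with $\alpha_n\leq2k^2$ carry at least half of
$\|v\|^2$, and they have $n\leq Ck$. Summing over them proves (\ref{lin}).

{\it Step 3. Comparison of two nonlinear solutions.} Put
$w=e^{-t}(\sigma-\tilde\sigma)$ and $y=e^{-t}(I-\tilde I)$. Then
$$
\dot w+Bw=g\;,\qquad y=\ell(w)+h\;,
$$
where $g=F(w,\sigma)+F(\tilde\sigma,w)$ and
$h=\int_0^1(wK\sigma+\tilde\sigma Kw)\,dx$. By (\ref{bil}) and (\ref{decay}),
\be
\label{small}
\|g\|+|h|\leq Cr(t)\|w\|_*\;.
\ee
Suppose $w(0)\neq0$. As long as $w\neq0$, the quotient
$\Lambda=\|w\|_*^2/\|w\|^2$ obeys
$$
\frac12\,\dot\Lambda\,\|w\|^2=\big((B-\Lambda)w,g\big)-\|(B-\Lambda)w\|^2
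\leq\frac14\|g\|^2\;.
$$
Thus $\dot\Lambda\leq Cr^2\Lambda$. Since $r^2$ is integrable and
$\Lambda(0)\leq Ck^2$, we have $\Lambda(t)\leq Ck^2$. Moreover,
$$
\frac{d}{dt}\ln\|w\|=-\Lambda+\frac{(g,w)}{\|w\|^2}\geq-Ck^2\;.
$$
Therefore $w$ never vanishes, and for all $t\geq0$
\be
\label{freq}
\|w(t)\|_*\leq Ck\|w(t)\|\;,\qquad \|w(t)\|\geq e^{-Ck^2t}\|w(0)\|\;.
\ee

Now take $T\geq1$ so large that the coefficient $\epsilon=Cr(T)$ in
(\ref{small}) is at most $1/2$. For $t\geq T$ we have
$d\|w\|^2/dt+\|w\|_*^2\leq0$, whence
\be
\label{tail}
\int_T^\infty\|w\|_*^2\,dt\leq\|w(T)\|^2\;,\qquad
\int_{2T}^\infty\|w\|_*^2\,dt\leq e^{-T}\|w(T)\|^2\;.
\ee
The deviation from the linear evolution, $u(t)=w(t)-e^{-(t-T)B}w(T)$, solves
$\dot u+Bu=g$ with $u(T)=0$. Multiplying by $u$, we obtain
$$
\int_T^\infty\|u\|_*^2\,dt\leq\int_T^\infty\|g\|^2\,dt\leq\epsilon^2\|w(T)\|^2\;.
$$
Write $y=\ell(e^{-(t-T)B}w(T))+\ell(u)+h$. The first term is bounded below by
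(\ref{lin}), which applies because of (\ref{freq}). The other two have norm at
most $C\epsilon\|w(T)\|$ in $L^2(T,\infty)$. Removing the times $t>2T$ by means
of (\ref{tail}), we arrive at
$$
\|y\|_{L^2(T,2T)}\geq\left[e^{-C_1k}-Cr(T)-Ce^{-T/2}\right]\|w(T)\|\;,
$$
where $C_1$ and $C$ do not depend on $T$. Choose $T=C_2k$ if $\cL>0$, and
$T=e^{C_2k}$ otherwise, with $C_2$ large. The bracket then exceeds
$e^{-C_1k}/2$, and (\ref{freq}) gives
\be
\label{key}
\sup_{T\leq t\leq2T}|I-\tilde I|\geq\frac12\,e^{-C_1k-Ck^2T}\,\|w(0)\|>0\;.
\ee
This proves inequality (\ref{main}). It also proves part (a), since two analytic
currents agreeing on the indicated set agree for all $t>0$.

If (\ref{nonres}) fails for some $n$, take the Neumann data
$\epsilon(1\pm c\phi_n)$ with $c$ small and $\epsilon\to0$. Here $k$ is fixed and
$d$ is proportional to $\epsilon$. On every bounded time interval, Eq.
(\ref{duh}) shows that the solutions differ from the linear ones by
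$O(\epsilon^2)$. As $\ell(\phi_n)=0$, the two currents differ by
$O(\epsilon^2)$. So (\ref{main}) fails, which completes part (b).

{\it Step 4. Reconstruction error.} Since $k\leq2M/d$, inequality (\ref{main})
gives $\delta\geq\exp(-Cd^{-3})$. This is the upper bound in (\ref{modulus}).

For part (c), divide $(I-\tilde I)(e^\zeta)$ by a large constant, so that its
modulus is at most $1$ in the strip (\ref{strip}) and at most $\delta$ on
$[\ln t_1,\ln t_2]$. By the two-constants theorem it is at most $\delta^c$ on a
disc of radius $\theta/4$ centred on that segment. Hadamard's three-circles
theorem, with radii $\theta/4$, $\theta/2$ and $\theta$, allows us to shift the
disc along the real axis by $\theta/4$ at the cost of halving the exponent. After
$O(1+\ln t)$ shifts we get
$$
|I(t)-\tilde I(t)|\leq C\exp\left(-c\,t^{-p}|\ln\delta|\right)\qquad(t\geq1)\;,
$$
with $p=4\ln2/\theta$. Together with (\ref{key}), this yields
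$|\ln\delta|\leq Cd^{-3-p}$. Thus part (c) holds with $\beta=1/(3+p)$.

The lower bound in (\ref{modulus}) follows from a dimension count, in the spirit
of Ref. [13]. For a large integer $m$, cover $-m\leq\zeta\leq m$ by $O(m)$
intervals of length $\theta$. At each midpoint record the first $m$ Taylor
coefficients of $I(e^\zeta)$. This gives $n=O(m^2)$ real numbers. They depend
continuously on the initial data, by Step 1 and Vitali's theorem.

Fix $\rho_*\in\cP_{M/2}$ positive on $[1/4,3/4]$. Let $v$ run over the sphere
$\|v\|_{H^1}=c$ in the span of the functions $\sin2\pi j(x-1/4)$,
$1\leq j\leq n+1$, taken on $[1/4,3/4]$ and extended by zero. For small $c$,
independent of $n$, we have $\rho_*\pm v\in\cP_M$. Also
$\|v\|_{L^2}\geq c'/n$. By the Borsuk--Ulam theorem, some pair $\rho_*\pm v$ gives
the same $n$ numbers.

For this pair, Cauchy's estimates imply $|I-\tilde I|\leq C2^{-m}$ on
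$[e^{-m},e^m]$. At later times both currents are $O(r(e^m))$. At earlier times,
Eq. (\ref{duh}) gives $\|\sigma(t)-\sigma(0)\|\leq Ct^{1/2}$. Since
$\|u\|_\infty^2\leq C\|u\|\,\|u\|_*$, it follows that
$|I(t)-I(0)|\leq Ct^{1/4}$, and the same for $\tilde I$. Altogether
$\sup_t|I-\tilde I|\leq Ce^{-m/4}$, while $d\geq c/m^2$. As $\omega$ is monotone,
the lower bound follows, and Theorem 1 is proved.

\vskip 2mm

Three consequences are worth noting. First, part (a) applies to any nonnegative
solutions that are continuous in $\cW$ for $t>0$ and attain their initial values
as distributions on $(0,1)$, for instance infinitely narrow layers. It suffices
to apply the theorem from a time $\epsilon>0$ and let $\epsilon\to0$.

Second, consider Neumann contacts and the Gaussian profiles of Ref. [2],
$\rho_0\propto\exp[-(x-a)^2/2b]$, with $(Q,a,b)$ in a compact set on which
$Q,b>0$. These profiles have the form $\exp(c_0+c_1x+c_2x^2)$, with coefficients
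related to $(Q,a,b)$ by a diffeomorphism. The $L^2$ and $H^1$ distances between
two of them are both comparable to the distance between their coefficients, so
$k$ is bounded. By (\ref{key}), the charge, the range and the width are {\it
Lipschitz} functions of the current on a fixed finite time interval.

Third, part (a) extends to the two-carrier model of Ref. [4] without noise. There
the densities $\rho_1\geq0\geq\rho_2$ have mobilities $\mu_1>0>\mu_2$, diffusion
coefficients $D_i>0$, relaxation rates $\gamma_i>0$, and Neumann contacts, and
their currents add. Assume that both ratios $D_i/|\mu_i|$ satisfy
(\ref{nonres}), and that the two spectra
$$
\{\gamma_i\}\cup\left\{\gamma_i+\frac{\mu_i^2}{4D_i}+D_i\pi^2n^2:\ n\geq1\right\}
\qquad(i=1,2)
$$
are disjoint. Then one current determines both distributions. Indeed, the
functions $u_i=4\pi|\rho_i|$ solve a cooperative system with reaction terms
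$-|\mu_i|u_i(u_i-u_j)-\gamma_iu_i$, $j\neq i$. The supersolution
$u_1=u_2=C\exp(-t\min\gamma_i)$ replaces (\ref{max}). The rest of Step 1 goes
through in the direct sum of the spaces with weights $e^{-\mu_ix/D_i}$. The last
factor in (\ref{vis}) becomes $\mu_i^2/\nu_n-D_i\neq0$, and all distances
(\ref{muntz}) remain positive. So (\ref{lin}) holds with some positive constant
in place of $e^{-Ck}$, and Step 3 applies with $T$ large enough.

\vskip 2mm

Let us now turn to pure drift, $D=0$ and $\tau=\infty$, with contacts that absorb
the arriving ions and inject none. To compare different voltages, we keep the
units fixed and write $\int_0^1E\,dx=V>0$. The initial distributions are bounded
and nonnegative, with $Q>0$.

\vskip 2mm

{\bf Theorem 2.} {\it (a) If $J(0)\geq2\pi Q^2$, then $Q$ and the current
$J(t)$, $t\geq0$, determine $\rho_0$ through the explicit formula (\ref{inv}).

(b) Let $J(0)<2\pi Q^2$, which includes every case of negative initial current,
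and let $\rho_0$ be smooth and positive on $[0,1]$. Then an infinite-dimensional
family of smooth positive distributions has the same charge, the same mean depth,
and the same current for all $t\geq0$. The variance is not constant on this
family.

(c) The currents at any two different positive voltages determine $\rho_0$,
including $Q$.}

\vskip 2mm

We follow charged sheets along characteristics, as is usual for space-charge
transients [14]. Put $q=4\pi Q$, and label a sheet by the charge
$m=\int_0^x\sigma(x',0)\,dx'\in[0,q]$ initially to its left. Its initial position
$X_0(m)$ is strictly increasing, with jumps across empty regions. By the Poisson
equation the field on the sheet is $m+\dot Y(t)$, with $Y$ independent of $m$.
So the sheet is at
$$
X(m,t)=X_0(m)+mt+Y(t)\;,\qquad Y(0)=0\;.
$$
Let $[m_-(t),m_+(t)]$ be the labels still inside the sample. The fields at $x=0$
and $x=1$ are $E_-=m_-+\dot Y$ and $E_+=m_++\dot Y$. The total current density
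$E_t+EE_x$ is independent of $x$ and equals the acceleration of every sheet.
Hence
\be
\label{Y}
\ddot Y=I=\frac12\left(E_+^2-E_-^2\right)\;,\qquad
\dot Y(0)=\frac{I(0)}q-\frac q2\;,
\ee
so that $q$ and the current determine $Y$. Define
$$
G(m)=\int_0^mX_0(m')\,dm'\;,\qquad P(m,t)=G(m)+\frac{m^2t}2+mY(t)\;.
$$
The function $P$ is strictly convex in $m$, with derivative $X$. The voltage
condition, integrated by parts, becomes
\be
\label{ode}
\dot Y=V-\Psi\;,\qquad
\Psi=m_+-\int_{m_-}^{m_+}X\,dm=[m_+-P(m_+,t)]+P(m_-,t)\;.
\ee
At $t=0$ this gives
\be
\label{I0}
I(0)=q\left[V+q\left(\bar x-\frac12\right)\right]\;,
\ee
where $\bar x=G(q)/q$ is the mean depth. For a narrow layer this is the formula
of Ref. [2].

Since $E$ is nondecreasing in $x$, we have $E_+\geq V>0$. The sheets lost at
$x=1$, if formally continued, therefore stay beyond that surface. Thus $m_+$ is
the unique maximizer of $m-P$ on $[0,q]$. Likewise, $m_-$ is the unique minimizer
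of $P$ up to the first time $t_*$ at which $E_-\geq0$. This time is finite,
because $m_+-m_-\leq1/t$ implies $E_-\geq V-1/t$. In either regime $\Psi$ is a
Lipschitz function of $Y$, and the functions $m_\pm$ are continuous.

After $t_*$ the current is positive while any charge remains, $E_-$ increases, and
$m_-$ keeps a constant value $m_c$. The sample empties at a finite time $t_f$,
after which $I=0$. All these numbers are fixed by $q$, $V$ and the current.
Namely, $t_f$ is the end of the support of $I$, and $m_c=V-\dot Y(t_f)$. The time
$t_*$ is the last zero of $m_c+\dot Y$ on $[0,t_f]$, or $0$ if there is none.

By (\ref{Y}), the condition of part (a) means $E_-(0)\geq0$. Then $m_-\equiv0$,
and Eq. (\ref{ode}) reads $V-\dot Y=\max_m(m-P)$. As $m_+$ passes through the
whole of $[0,q]$, we obtain
\be
\label{inv}
G(m)=\max_{0\leq t\leq t_f}
\left\{m[1-Y(t)]-\frac{m^2t}2+\dot Y(t)-V\right\}\;,\qquad X_0=G'\;.
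\ee
This proves part (a). It is a duality of the Hopf--Lax type; a similar one was
used in Ref. [15] to recover the inflow of a conservation law from its outflow.

In part (b) we have $t_*>0$. Fix $0<t_1<t_*$. On $[0,t_1]$ the relations
$X(m_-,t)=0$ and $X(m_+,t)=1$ hold, so the $m_\pm$ are smooth, with
$$
\dot m_\pm=-\frac{E_\pm}{X_0'(m_\pm)+t}\neq0\;.
$$
For any $\varphi\in C_0^\infty(0,t_1)$ small in the $C^1$ norm, put
$$
\tilde E_\pm=\pm\sqrt{E_\pm^2+\varphi}\;,\qquad
\tilde m_\pm=\tilde E_\pm-\dot Y\;.
$$
The functions $\tilde m_\pm$ are strictly monotone and coincide with $m_\pm$ near
both ends of the interval. Define a new distribution by
$$
\tilde X_0(\tilde m_-(t))=-Y(t)-t\,\tilde m_-(t)\;,\qquad
\tilde X_0(\tilde m_+(t))=1-Y(t)-t\,\tilde m_+(t)\;,
$$
and by $\tilde X_0=X_0$ on $[m_-(t_1),m_+(t_1)]$. This function is smooth and
$C^1$-close to $X_0$, so it describes a smooth positive distribution of charge $Q$.

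Form $\tilde\Psi$ from $\tilde X_0$, $\tilde m_\pm$ and the old $Y$.
Differentiation gives
$$
\frac{d\tilde\Psi}{dt}=-\frac12\left(\tilde E_+^2-\tilde E_-^2\right)=-I
=\frac{d\Psi}{dt}\;,
$$
and $\tilde\Psi(t_1)=\Psi(t_1)$ by construction. Therefore the old $Y$ solves
Eq. (\ref{ode}) for the new distribution on $[0,t_1]$. At time $t_1$ the two
samples are in the same state, so their currents agree for all times. By
(\ref{I0}), the mean depths agree too. Different $\varphi$ give different
$\tilde m_-$, hence different distributions. Finally, replacing $\varphi$ by
$\epsilon\varphi$, we find
$$
\frac{d}{d\epsilon}\int_0^q\tilde X_0^2\,dm\,\Big|_{\epsilon=0}=
-\int_0^{t_1}\varphi\,[X_0(m_+)-X_0(m_-)]\,dt\;.
$$
This is negative for nonzero $\varphi\geq0$, so the variance changes. Part (b) is
proved.

For part (c), let two distributions give the same currents at both voltages. By
(\ref{I0}) they have the same $q$. At each voltage they then share $Y$, $t_*$,
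$m_c$ and $t_f$. Suppose that $\Delta=G-\tilde G$ is not identically zero. Since
$\Delta(0)=0$, we may assume, interchanging the distributions if necessary, that
$\Delta_*=\max\Delta>0$. Let $\cM$ be the set where this maximum is attained,
with least point $m_0>0$ and greatest point $m_1$.

At either voltage, $\tilde P=P-\Delta$, and the equality $\Psi=\tilde\Psi$ takes
the form
$$
\max_m(m-P+\Delta)-\max_m(m-P)=
\left\{\begin{array}{ll}
\max_m(-P+\Delta)-\max_m(-P)\;, & t\leq t_*\;,\\
\Delta(m_c)\;, & t>t_*\;.
\end{array}\right.
$$
The left-hand side equals $\Delta_*$ exactly when $m-P$ and $\Delta$ have a common
maximizer, that is, when $m_+(t)\in\cM$. In the same way, the right-hand side
equals $\Delta_*$ exactly when $m_-(t)\in\cM$. So these two inclusions are
equivalent at every time. Taking $t=0$, we see that $m_1<q$.

The labels $m_-$ and $m_+$ move monotonically from $0$ and $q$ until they meet.
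They must therefore first enter $\cM$ at the same time $s>0$, with $m_-(s)=m_0$
and $m_+(s)=m_1$. Also $s\leq t_*$, since $m_-$ is constant after $t_*$. The
sheets adjacent to $[m_0,m_1]$ reach the surfaces at this moment:
$$
X_0(m_0-0)+m_0s+Y(s)=0\;,\qquad X_0(m_1+0)+m_1s+Y(s)=1\;.
$$
Subtraction gives $(m_1-m_0)s=1-X_0(m_1+0)+X_0(m_0-0)>0$. Hence $s$ and $Y(s)$
have the same values at both voltages.

On $[0,s]$, however, both functions $Y$ start from zero and solve
$\dot Y=V-\Psi(Y,t)$ with the same Lipschitz function
$\Psi=\max_m(m-P)+\min_mP$. By the comparison theorem for ordinary differential
equations, the larger voltage gives a strictly larger $Y(s)$. This contradiction
proves part (c).

\section{Discussion}

We have shown that the transient current contains the whole depth profile of the
mobile ions. The method of Ref. [2] can thus, in principle, be used without
assuming a narrow or Gaussian layer and without knowing the dose. By Theorem
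1(c), any profile in $\cP_M$ that fits the record within its error approaches the
true profile as the error tends to zero.

The voltage enters in a simple way. For singly charged ions obeying the Einstein
relation, the dimensionless diffusion coefficient is $k_BT/eV_0$, where $T$ is now
the temperature. Condition (\ref{nonres}) then excludes only the voltages
$eV_0=2\pi nk_BT/\sqrt3$. At these values the drift and diffusion currents of one
mode cancel. Inequality (\ref{main}) fails there, although we do not know whether
uniqueness itself is lost. Some bias is indispensable, since at zero voltage
every distribution symmetric about the midplane gives zero current.

The attainable resolution is limited. By (\ref{modulus}), no algorithm can
recover an arbitrary profile in $\cP_M$ with an error bounded by a power of the
noise level. We have not determined the best logarithmic exponent, which lies
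between $1/3$ and $2$. For Gaussian layers the error is proportional to the noise.

Our constants depend on $D$, and no uniformity as $D\to0$ is claimed. Theorem 2
shows what happens at $D=0$. When the initial current is negative, ions leave
through both surfaces, and a change in one flux can be compensated by a change in
the other. One record then does not fix even the straggling, so its determination
as proposed in Ref. [2] depends on the assumed Gaussian shape.

There are two ways around this difficulty. One may raise the voltage until
$J(0)\geq2\pi Q^2$, which is always possible by (\ref{I0}), and use formula
(\ref{inv}). Or one may measure two identically irradiated samples at any two
different voltages. In both cases, as in Theorem 1, the conclusions concern the
drift--diffusion model with known constant material parameters.

\vskip 5mm

\end{document}
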